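# Well-tempered metadynamics converges, and how fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that well-tempered metadynamics with Gaussian hills and periodic collective variables converges almost surely. The result holds for the stochastic algorithm itself, in any dimension, for overdamped and kinetic Langevin dynamics, and for all values of the parameters. We also find the rate: after $n$ hills, the bias resolves the free energy up to frequencies of order $\sqrt{\log\log n}$, and no further. Reweighted averages nevertheless satisfy a central limit theorem at rate $n^{-1/2}$. The main tool is a bound on the Poisson equation that does not involve the spectral gap.

## 1. Introduction

### The algorithm

We use units with $k_BT=1$. The torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries normalised Lebesgue measure. Fix a smooth potential $U$ on $\mathbb T^D$, its Gibbs measure $\mu\propto e^{-U}$, and a smooth submersion $\xi:\mathbb T^D\to\mathbb T^d$, the *collective variable*. The image of $\mu$ under $\xi$ has a smooth positive density proportional to $e^{-F}$. We normalise the *free energy* $F$ by $\int F=0$.

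Functions on $\mathbb T^d$ are also viewed as functions on $\mathbb T^D$ through $\xi$. Their derivatives are always taken on $\mathbb T^d$.

Given a bias $V\in C^2(\mathbb T^d)$, put $W=U+V\circ\xi$. We consider either the overdamped dynamics
$$dq=-\nabla W\,dt+\sqrt2\,dB$$
or the kinetic dynamics
$$dq=p\,dt,\qquad dp=-\nabla W\,dt-\gamma p\,dt+\sqrt{2\gamma}\,dB,\qquad\gamma>0.$$
The state is $x=(q,p)$, with $p=0$ in the overdamped case. Let $P_V$ be the transition kernel over a fixed time $t_0>0$. It preserves $\pi_V\propto e^{-W(q)-|p|^2/2}$.

Let $\Sigma$ be a positive definite matrix and write $|k|_\Sigma^2=k\cdot\Sigma k$. The hill is the periodised Gaussian
$$G(z)=\sum_{k\in\mathbb Z^d}\hat G_ke^{ik\cdot z}>0,\qquad \hat G_k=e^{-|k|_\Sigma^2/2}.$$
Fix a height $w>0$ and a tempering parameter $a>0$, usually written $1/\Delta T$. Well-tempered metadynamics, due to Barducci, Bussi and Parrinello [1], starts from a fixed state $X_0$ and $V_0=0$. It draws $X_{n+1}=(q_{n+1},p_{n+1})$ from $P_{V_n}(X_n,\cdot)$ and sets
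$$Z_{n+1}=\xi(q_{n+1}),\qquad h_{n+1}=we^{-aV_n(Z_{n+1})},\qquad V_{n+1}=V_n+h_{n+1}G(\cdot-Z_{n+1}).$$
We write
$$\kappa=1+a,\qquad \tau_n=\sum_{i\le n}h_i=\int V_n,\qquad v_n=V_n-\tau_n,\qquad u_n=F+\kappa v_n .$$
The algorithm estimates $F$ by $-\kappa v_n$, so $u_n$ is its error. The expected limit of $v_n$ is $v_*=-F/\kappa$.

### Previous results

This is one of the most widely used sampling methods in molecular simulation. To my knowledge, its convergence has not been proved.

- Dama, Parrinello and Voth [2] derived a limiting differential equation and a Lyapunov function for it. As pointed out in [4], their argument lacks the compactness needed in infinite dimensions.
- Badanin and Rogacheva [3, 4] proved in 2026 that this *deterministic* equation converges when $d=1$, uniformly if $F\in C^1$. Their derivation of the equation assumes that $v_n$ stays bounded and that the system is at equilibrium under the current bias.
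- Fort, Jourdain, Lelièvre and Stoltz [5] proved almost sure convergence for a variant with *finitely many* bins, in which hills are indicators of bins.
- Jourdain, Lelièvre and Zitt [6] proved consistency for models of untempered metadynamics in which the collective variable evolves autonomously.
- Convergence is known for other adaptive schemes: self-interacting ones whose bias is bounded by construction [7, 8], and a mean-field scheme [9].

### New results

We assume no bound on the bias, no separation of time scales, and no smallness of any parameter.

**Theorem 1 (convergence).** Almost surely, in $C^m(\mathbb T^d)$ for every $m$,
$$V_n-\frac{\log n}{a}\longrightarrow-\frac F\kappa+\frac1a\log\frac{aw}{\int e^{-aF/\kappa}} .$$
In particular $u_n\to0$. For every bounded measurable $f$, we have $\frac1n\sum_{i\le n}f(X_i)\to\pi_{v_*}(f)$ almost surely.

Let $F_{>r}$ be the part of the Fourier series of $F$ with $|k|_\Sigma>r$, and let $F_{\le r}=F-F_{>r}$.

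**Theorem 2 (rate).** Put $N_n=\sqrt{2\log\log n}$. Almost surely:

(i) For every $\varepsilon\in(0,1)$ and all large $n$,
$$\|F_{>(1+\varepsilon)N_n}\|_{L^2}-(\log n)^{-\varepsilon}\le\|u_n\|_{L^2}\le(1+\varepsilon)\|F_{>(1-\varepsilon)N_n}\|_{L^2}+(\log n)^{-\varepsilon/2}.$$

(ii) $\sum_n n^{-1}\|u_n\|_{L^1}=\infty$. In particular, whatever the potential, the error is not $O((\log n)^{-1-\varepsilon})$ for any $\varepsilon>0$.

For example, take $d=1$ and the analytic free energy $F(z)=-\log(1-2\lambda\cos z+\lambda^2)$ with $0<\lambda<1$. Then (i) gives
$$\|u_n\|_{L^2}=\lambda^{(1+o(1))\sqrt{2(\log\log n)/\Sigma}}.$$
By (ii), the $n^{-1/2}$ decay seen in simulations [1] is never the asymptotic rate. This is compatible with those simulations, since for narrow hills the slow modes can have very small amplitude.

Reweighting does achieve the rate $n^{-1/2}$. Let $c:C(\mathbb T^d)\to\mathbb R$ be Lipschitz, with $c(V+t)=c(V)+t$ for constants $t$. The standard choice, due to Tiwary and Parrinello [10], is $c(V)=\log\int e^{\kappa V}-\log\int e^{aV}$. Define
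$$\mu_n(\varphi)=\frac{\sum_{i<n}\varphi(q_{i+1})\,e^{V_i(Z_{i+1})-c(V_i)}}{\sum_{i<n}e^{V_i(Z_{i+1})-c(V_i)}} .$$

**Theorem 3 (reweighting).** For bounded measurable $\varphi$, we have $\mu_n(\varphi)\to\mu(\varphi)$ almost surely. Moreover $\sqrt n\,(\mu_n(\varphi)-\mu(\varphi))$ converges in law to a centred Gaussian. Its variance is the asymptotic variance of the same estimator run with the fixed bias $v_*$.

**Scope.** We do not treat time discretisation of the Langevin equation, or unbounded collective variables. On a compact configuration space, periodicity cannot be dropped. Suppose that $\xi$ takes values in $\mathbb R^d$ and that $G$ is an ordinary Gaussian. Then $V_n=\tau_n\,G*\nu_n$, where $\tau_n\to\infty$ and the $\nu_n$ are probability measures on a fixed compact set. Each $G*\nu$ is analytic and nonconstant. By compactness, the oscillation of $V_n$ on any ball tends to infinity. For the deterministic equation this divergence appears in [4].

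### Method

We build on the approach of Ehrlacher, Lelièvre and Monmarché [8] to the adaptive biasing force method, which in turn draws on Benaïm and Bréhier [7]. They express the bias through an exponentially reweighted occupation measure and use its total mass as a clock. They then remove the fluctuations with the Poisson equation of the frozen dynamics. Here the measure is $\sum_i we^{-aV_{i-1}(Z_i)}\delta_{Z_i}$, and the clock is $\tau_n$.

In [8] the bias is bounded a priori, so the frozen dynamics mix uniformly. Here we only know that $\|V_n\|_{C^2}\le C\log n$. The mixing time could be a power of $n$ larger than the length of the simulation.

Section 3 overcomes this. For observables in divergence form, we prove an averaging estimate that is polynomial in $\|V\|_{C^2}$, however slow the mixing. Section 4 shows that one such observable controls the growth of the bias. The remaining sections prove the theorems.

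**Notation.** The constants $C$ are deterministic and depend only on the data of the algorithm. We write $\tilde C$ for almost surely finite random constants. We set $\operatorname{osc}f=\sup f-\inf f$ and $d_{TV}(\nu,\nu')=\sup_S|\nu(S)-\nu'(S)|$. The Brownian filtration at time $nt_0$ is $\mathcal F_n$.

## 2. The frozen dynamics

**Lemma 4.** Let $\Lambda\ge1$ and $\|V\|_{C^2}\le\Lambda$.

(a) Each $P_V(x,\cdot)$ is equivalent to Lebesgue measure.

(b) $d_{TV}(P_V(x,\cdot),P_V(y,\cdot))\le\min\{C\Lambda|x-y|,\ 1-\frac12e^{-C\Lambda^2|x-y|^2}\}$.

(c) If $\|V'-V\|_{C^1}\le\delta$, then
$$|P_{V'}f-P_Vf|\le(e^{C\delta^2}-1)^{1/2}(P_Vf^2)^{1/2}.$$
If also $\delta\Lambda\le1$ and $\Lambda$ is large enough, then
$$|P_{V'}f-P_Vf|\le C\delta\Lambda\,P_V|f|+e^{-\Lambda}\|f\|_\infty. \tag{1}$$

*Proof.* (a) By Girsanov's theorem, the law is equivalent to the law for $W=0$. That law is a nondegenerate Gaussian, wrapped in $q$.

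(b) We use a coupling by change of measure, as in [11]. In the kinetic case, let $\eta$ be the cubic polynomial with $(\eta,\eta')(0)=y-x$ and $(\eta,\eta')(t_0)=0$. If $(q,p)$ starts from $x$, then $(q+\eta,p+\eta')$ starts from $y$ and has the same value at time $t_0$. It solves the Langevin equation with the additional force
$$\eta''+\gamma\eta'+\nabla W(q+\eta)-\nabla W(q),$$
which is bounded by $C\Lambda|x-y|$. In the overdamped case take $\eta$ affine. By Girsanov's theorem, the relative entropy of $P_V(x,\cdot)$ with respect to $P_V(y,\cdot)$ is at most $C\Lambda^2|x-y|^2$. The Pinsker and Bretagnolle–Huber inequalities give the two bounds.

(c) We have $P_{V'}f(x)=\mathbb E[\mathcal E\,f(x_{t_0})]$, where $x_t$ follows the $V$-dynamics. Here $\mathcal E=\exp(M_{t_0}-\langle M\rangle_{t_0}/2)$ for a continuous martingale $M$ with $\langle M\rangle_{t_0}\le C_0^2\delta^2$. Hence $\mathbb E(\mathcal E-1)^2\le e^{C_0^2\delta^2}-1$, which gives the first bound.

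On the event $|M_{t_0}|\le C_0\delta\Lambda$ we have $|\mathcal E-1|\le C\delta\Lambda$. The complement has probability at most $2e^{-\Lambda^2/2}$. By Cauchy–Schwarz it contributes at most $Ce^{-\Lambda^2/4}\|f\|_\infty$. ∎

Integrating the momentum equation gives, with $\theta=e^{-\gamma t_0}<1$,
$$|p_{n+1}|\le\theta|p_n|+C(1+\|\nabla V_n\|_\infty)+|\zeta_{n+1}|. \tag{2}$$
The $\zeta_n$ are i.i.d. Gaussian vectors, and $\zeta_{n+1}$ is independent of $\mathcal F_n$. Therefore, for $m<n$,
$$|p_n|\le|p_m|+C\max_{m\le i<n}\big(1+\|\nabla V_i\|_\infty+|\zeta_{i+1}|\big). \tag{3}$$

## 3. Averaging without a spectral gap

For a kernel $P$ with invariant probability $\pi$, put
$$\partial_P(S)=\pi(|P1_S-1_S|)=2\pi(1_S\,P1_{S^c}).$$
This is the probability that one stationary step enters or leaves $S$.

We use the following observation twice. Suppose that $d_{TV}(P(x,\cdot),\nu)\le\frac14$ and that $t'$ is a median of $\psi$ under $\nu$. Then $\{\psi\ge t'\}$ and $\{\psi\le t'\}$ both have $P(x,\cdot)$-measure at least $\frac14$. Hence
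$$P|\psi-t|(x)\ge\tfrac14|t-t'|\qquad\text{for all }t\in\mathbb R. \tag{4}$$

**Lemma 5.** Assume that each $P(x,\cdot)$ is equivalent to $\pi$ and lies within distance $\frac14$ of one of the probability measures $\nu_1,\dots,\nu_M$. Let $\psi$ be bounded and put $g=\psi-P\psi$. Suppose that, for some $b>0$,
$$|g|\le b\qquad\text{and}\qquad|\pi(g1_S)|\le b\,\partial_P(S)\ \text{ for every set }S=\{\psi>t\}.$$
Then $\operatorname{osc}\psi\le58Mb$.

*Proof.* Let $t_i$ be a median of $\psi$ under $\nu_i$. Take $t$ strictly between the essential infimum and supremum of $\psi$. We claim that $r=\min_i|t-t_i|$ is at most $28b$. After subtracting a constant from $\psi$, we may assume $t=0$.

Let $S=\{\psi>0\}$, and let $(X,Y)$ have law $\pi(dx)P(x,dy)$. Let $E$ be the event that exactly one of $X,Y$ lies in $S$. Then $\mathbb P(E)=\partial_P(S)>0$. Since $X$ and $Y$ have the same law,
$$\pi(g1_S)=\mathbb E\big[\psi(Y)(1_S(Y)-1_S(X))\big]=\mathbb E\big[|\psi(Y)|1_E\big].$$
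So $\mathbb E[|\psi(Y)|1_E]\le b\,\mathbb P(E)$. By Markov's inequality, the set $S_0=\{|\psi|\le2b\}$ satisfies
$$\pi(S_0)\ge\mathbb P(E,\ Y\in S_0)\ge\mathbb P(E)/2.$$

Let $x\in S_0$. Then $|P\psi(x)|\le3b$, while $P|\psi|(x)\ge r/4$ by (4). Thus $P\psi^+(x)$ and $P\psi^-(x)$ are both at least $r/8-3b/2$. The conditional expectation of $|\psi(Y)|1_E$ given $X=x$ is one of these two numbers. Consequently
$$(r/8-3b/2)\,\pi(S_0)\le b\,\mathbb P(E)\le2b\,\pi(S_0),$$
which proves the claim.

The essential oscillation of $\psi$ is therefore at most $56Mb$. Every value of $P\psi$ lies between the essential bounds of $\psi$, and $|\psi-P\psi|\le b$. The lemma follows. ∎

For a bounded function $g$, let $[g]_V$ be the smallest $b\in[0,\infty]$ such that $|g|\le b$ and
$$|\pi_V(g\phi)|\le b\,\pi_V(|\nabla\phi|)\qquad\text{for all bounded Lipschitz }\phi\text{ on the state space}.$$
If $[g]_V$ is finite, then $\pi_V(g)=0$.

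We need two bounds on this norm. For a smooth vector field $Y$ on $\mathbb T^D$, integration by parts shows that
$$g=\operatorname{div}Y-\nabla W\cdot Y\quad\Longrightarrow\quad[g]_V\le\|g\|_\infty+\|Y\|_\infty. \tag{5}$$
The $L^1$ Poincaré inequality for Lebesgue measure on $\mathbb T^D$, applied to $\phi(\cdot,p)$ for each $p$, shows that
$$g=g(q),\ \ \pi_V(g)=0\quad\Longrightarrow\quad[g]_V\le Ce^{\operatorname{osc}V}\|g\|_\infty. \tag{6}$$

In the rest of this section, $\|V\|_{C^2}\le\Lambda$ with $\Lambda\ge1$. We write $P=P_V$, $\pi=\pi_V$ and $K=\{|p|\le\Lambda\}$. By Lemma 4(b), there are $M\le C\Lambda^{3D}$ probability measures $\nu_i$ such that each $P(x,\cdot)$ with $x\in K$ is within distance $\frac14$ of one of them.

**Lemma 6.** If $[g]_V<\infty$, there is a bounded function $\psi$ with
$$\psi-P\psi=g\ \text{ on }K,\qquad\operatorname{osc}\psi\le C\Lambda^{3D+1}[g]_V.$$

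*Proof.* The first step follows the conductance arguments of [12]. Let $S$ be measurable. By Lemma 4(b), $f=P1_S$ is $C\Lambda$-Lipschitz. Put $\phi=\min(1,\max(0,3f-1))$. Then
$$|\phi-1_S|\le3|f-1_S|,\qquad|\nabla\phi|\le C\Lambda1_{\{1/3\le f\le2/3\}}\le3C\Lambda|f-1_S|\quad\text{a.e.}$$
Hence
$$|\pi(g1_S)|\le C\Lambda[g]_V\,\partial_P(S). \tag{7}$$

Next we collapse $K^c$ to a point. Let $\Pi f$ equal $f$ on $K$ and equal the constant $\pi(f\mid K^c)$ on $K^c$. In the overdamped case $\Pi=I$. The kernel $Q=\Pi P$ preserves $\pi$ and agrees with $P$ when started in $K$.

The measures $Q(x,\cdot)$ are equivalent to $\pi$ and form a compact set in total variation. Their diameter is therefore less than $1$, so $Q$ contracts oscillations. Thus $\psi=\sum_{i\ge0}Q^i\Pi g$ converges uniformly and solves $\psi-Q\psi=\Pi g$.

The function $\psi$ is constant on $K^c$, so its superlevel sets satisfy $\Pi1_S=1_S$. Since $\Pi$ is self-adjoint in $L^2(\pi)$, such sets satisfy $\pi(1_S\Pi g)=\pi(1_Sg)$ and $\partial_Q(S)=\partial_P(S)$. By (7), Lemma 5 applies to $Q$ with $M+1$ measures and $b=C\Lambda[g]_V$. ∎

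We now let the bias vary. An analogous insensitivity to mixing is known for stationary laws of finite chains under small relative perturbations [13].

**Proposition 7.** Let $\alpha=3D+3$, let $\Lambda$ be large enough, and let $\delta\le\Lambda^{-\alpha}$. Let $(Y_i,V_i')$ be any adapted process such that, given the past, $Y_{i+1}$ has law $P_{V_i'}(Y_i,\cdot)$. Let $T\le e^\Lambda$ be a stopping time such that $Y_i\in K$ and $\|V_i'-V\|_{C^1}\le\delta$ for $i<T$. Then
$$\Big|\mathbb E\sum_{i=1}^Tg(Y_i)\Big|\le\Lambda^\alpha\Big([g]_V+\delta\,\mathbb E\sum_{i=1}^T|g(Y_i)|\Big).$$

*Proof.* We sum over $0\le i<T$ instead, which changes each sum by at most $2[g]_V$. Rescale $g$ so that $[g]_V=1/(C\Lambda^{3D+1})$. Lemma 6 then provides $\psi$, which we may take with values in $[0,1]$. Put $\epsilon=e^{-\Lambda}$ and
$$s(x)=\int|\psi(y)-P\psi(x)|\,P(x,dy).$$
Let $P'=P_{V'}$ with $\|V'-V\|_{C^1}\le\delta$. Applying (1) to $\psi-P\psi(x)$ gives, on $K$,
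$$|g-(\psi-P'\psi)|\le\eta s+\epsilon,\qquad\text{where }\eta=C\delta\Lambda. \tag{8}$$
It remains to bound $\mathbb E\sum_{i<T}s(Y_i)$.

Let $t_1,\dots,t_M\in[0,1]$ be medians of $\psi$ under $\nu_1,\dots,\nu_M$. Define a convex function $\Phi$ on $\mathbb R$ by
$$\Phi''(t)=\sum_{l=1}^M\frac1{|t-t_l|+\epsilon},\qquad\Phi(0)=\Phi'(0)=0.$$
On $[0,1]$, both $\Phi$ and $\Phi'$ take values in $[0,L]$, where $L=4M\Lambda$.

Fix $x\in K$, and write $\bar t=P\psi(x)$ and $s=s(x)$. By (4), some $t_l$ lies within $4s$ of $\bar t$. If $s\ge\epsilon$, it follows that $\Phi''\ge1/(6s)$ on $[\bar t-s,\bar t+s]$. Integrating twice gives
$$\Phi(t)-\Phi(\bar t)-\Phi'(\bar t)(t-\bar t)\ge\tfrac16\big(|t-\bar t|-s/2\big)\qquad\text{for all }t.$$
Set $t=\psi(y)$ and integrate against $P(x,dy)$. With $\Psi=\Phi\circ\psi$, we get
$$P\Psi(x)-\Phi(\bar t)\ge(s-\epsilon)/12.$$
By Jensen's inequality this also holds when $s<\epsilon$.

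Next, $|\Phi(\bar t)-\Psi(x)|\le L|g(x)|$. Applying (1) to $\Psi-\Phi(\bar t)$ gives $|P'\Psi(x)-P\Psi(x)|\le L(\eta s+\epsilon)$. For large $\Lambda$ we have $L\eta\le C\delta\Lambda^{3D+2}\le\frac1{24}$. Altogether,
$$P'\Psi-\Psi\ge s/24-L|g|-2L\epsilon\qquad\text{on }K.$$

Put $\mathcal S=\mathbb E\sum_{i<T}|g(Y_i)|$. Since $0\le\Psi\le L$ and $\epsilon T\le1$, optional stopping gives
$$\mathbb E\sum_{i<T}s(Y_i)\le24L(3+\mathcal S).$$
Optional stopping in (8) then gives
$$\Big|\mathbb E\sum_{i<T}g(Y_i)\Big|\le2+24L\eta(3+\mathcal S)\le5+C\delta\Lambda^{3D+2}\mathcal S.$$
Undoing the scaling proves the proposition. ∎

## 4. Stability

### The clock

Let $G_-=\min G$ and $G_+=\max G$. Then $G_-\tau_n\le V_n\le G_+\tau_n$ and $\|V_n\|_{C^2}\le C\tau_n$. It follows that $\tau_n\ge nwe^{-aG_+\tau_n}$, and that $e^{aG_-\tau_n}$ has bounded increments. Hence, deterministically,
$$C^{-1}\log n\le\tau_n\le C\log n\qquad(n\ge2). \tag{9}$$

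We cut time into blocks using this clock. Put
$$A=\frac2{aG_-},\qquad n_j=\min\{n\ge0:\tau_n\ge A\log j\},\qquad I_j=\{n:n_j<n\le n_{j+1}\}.$$
Write $V^j,v^j,u^j$ for the values at time $n_j$, and $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{n_j}]$. By (9), $n_j\le Cj^C$. The choice of $A$ gives
$$H_j:=we^{-aV^j}\le wj^{-2}.$$
For $j\ge2$ we have $\tau_{n_j-1}\ge A\log j-w$, so $h_{n_j}\le Cj^{-2}$. Thus $0\le\tau_{n_j}-A\log j\le Cj^{-2}$.

The weighted occupation measure of block $j$ is
$$m_j=\sum_{n\in I_j}h_n\delta_{q_n}.$$
We use the same symbol for its image on $\mathbb T^d$, so that $V^{j+1}=V^j+G*m_j$. The preceding bounds give
$$|m_j(1)-A/j|\le Cj^{-2},\qquad\|V_n-V^j\|_{C^1}\le C/j\quad(n_j\le n\le n_{j+1}). \tag{10}$$

Fix a large $j_0$. Let $B_j=\{|p_{n_j}|\le\frac12\log^2j\}$ for $j\ge j_0$, and $B_j=\emptyset$ for $j<j_0$.

**Lemma 8.** Almost surely, $B_j$ holds for all large $j$. If $f$ is a bounded $\mathcal F_{n_j}$-measurable random function of $q$, then on $B_j$,
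$$|\mathbb E_j\,m_j(f)|\le C(\log j)^{2\alpha}\big([H_jf]_{V^j}+j^{-2}\|f\|_\infty\big).$$

*Proof.* Let $\Lambda=\log^2j$. Up to time $n_{j+1}$ there are at most $Cj^C\le e^\Lambda$ steps, and $\|V_n\|_{C^2}\le C\log j\le\Lambda$. By (3) and a union bound on Gaussian tails, $\mathbb P(B_j^c)\le j^{-2}$ for $j\ge j_0$. The Borel–Cantelli lemma gives the first claim.

Let $T$ be the smaller of $n_{j+1}$ and the first $n\ge n_j$ with $|p_n|>\Lambda$. The same argument shows that, on $B_j$, the conditional probability of $T<n_{j+1}$ is at most $j^{-2}$.

Put $g=H_jf$. By (10), $|H_j(q_n)/h_n-1|\le C/j$ for $n\in I_j$. Therefore
$$\sum_{n\in I_j}|g(q_n)|\le\frac{C\|f\|_\infty}j,\qquad\Big|m_j(f)-\sum_{n\in I_j}g(q_n)\Big|\le\frac{C\|f\|_\infty}{j^2}.$$
Stopping the sum at $T$ thus changes its conditional expectation by at most $Cj^{-3}\|f\|_\infty$. Now apply Proposition 7 conditionally on $\mathcal F_{n_j}$, with $V=V^j$ and $\delta=C/j$. ∎

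We will use the following consequence of $L^2$ martingale convergence.

**(M)** Let $D_j$ be $\mathcal F_{n_{j+1}}$-measurable, with $|D_j|\le Cj^{-3/4}$ and $\sum_j|\mathbb E_jD_j|<\infty$ almost surely. Then $\sum_jD_j$ converges almost surely.

### An energy estimate

**Proposition 9.** Almost surely, $\operatorname{osc}V^j\le C\sqrt{\log j}$ for all large $j$.

*Proof.* Consider
$$E_j=\sum_k|k|^2|\hat V^j_k|^2/\hat G_k .$$
This quadratic form appears in the Gaussian invariant measure of untempered adiabatic metadynamics [14, 15]. Since $\hat V_k^{j+1}=\hat V_k^j+\hat G_k\hat m_j(k)$, expanding the square gives
$$E_{j+1}\le E_j-2m_j(\Delta V^j)+Cj^{-2}. \tag{11}$$

As $\xi$ is a submersion, there are smooth vector fields $b_1,\dots,b_d$ on $\mathbb T^D$ with $b_i\cdot\nabla\xi_l=\delta_{il}$. Take
$$Y=H_j\sum_i(\partial_iV^j)\,b_i,\qquad W=U+V^j\circ\xi.$$
A direct computation gives $\operatorname{div}Y-\nabla W\cdot Y=H_jf_j$, where
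$$f_j=\Delta V^j-\kappa|\nabla V^j|^2+\sum_i(\partial_iV^j)(\operatorname{div}b_i-b_i\cdot\nabla U).$$
The negative quadratic term absorbs the last sum, so $f_j\le\Delta V^j+C$.

For $j\ge2$ we have $\|f_j\|_\infty\le C\log^2j$. By (5), $[H_jf_j]_{V^j}\le Cj^{-2}\log^2j$. Lemma 8 and (M) show that $\sum_jm_j(f_j)$ converges almost surely.

By (11), $E_{j+1}\le E_j-2m_j(f_j)+C/j$. Hence $E_j\le C\log j+\tilde C$. Finally, Cauchy–Schwarz gives
$$\operatorname{osc}V^j\le2\sum_{k\ne0}|\hat V_k^j|\le2\Big(E_j\sum_k\hat G_k\Big)^{1/2}.\qquad∎$$

## 5. Convergence of the error and proof of Theorem 2(i)

### The noise

Let $B_j'=B_j\cap\{\operatorname{osc}V^j\le\frac14\log j\}$. This event is $\mathcal F_{n_j}$-measurable, and almost surely it holds for all large $j$. On $\mathbb T^d$ define the probability density $\rho_j$ and the signed measure $e_j$ by
$$\rho_j=\frac{e^{-u^j}}{\int e^{-u^j}},\qquad e_j=m_j-\frac Aj\rho_j .$$

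The image of $H_j\pi_{V^j}$ on $\mathbb T^d$ is proportional to $\rho_j$. So if $\varphi$ is a bounded $\mathcal F_{n_j}$-measurable random function on $\mathbb T^d$, then $H_j(\varphi-\rho_j(\varphi))$ has zero mean under $\pi_{V^j}$. Now (6), (10) and Lemma 8 give
$$|e_j(\varphi)|\le Cj^{-1}\|\varphi\|_\infty,\qquad1_{B_j'}|\mathbb E_j\,e_j(\varphi)|\le Cj^{-3/2}\|\varphi\|_\infty. \tag{12}$$

This has two consequences. First, by (M), for $\mathcal F_{n_j}$-measurable $\varphi_j$,
$$\|\varphi_j\|_\infty\le Cj^{1/4}\quad\Longrightarrow\quad\sum_je_j(\varphi_j)\text{ converges almost surely.} \tag{13}$$
Second, put
$$R_i(k)=\sup_{l\ge i}\Big|\sum_{j=i}^l1_{B_j'}\hat e_j(k)\Big|.$$
Split the sum into its martingale and predictable parts. Doob's inequality and (12) give
$$\mathbb E\,R_i(k)^2\le C/i\qquad\text{uniformly in }k\in\mathbb Z^d. \tag{14}$$

### Convexity

For continuous functions $u$ with zero mean, put
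$$J(u)=\log\int e^{-u}\ge0,\qquad\|u\|_G^2=\sum_k|\hat u_k|^2/\hat G_k\in[0,\infty].$$
The functional $J$ is convex and $1$-Lipschitz for the uniform norm. Its derivative at $u^j$ in the direction $\varphi$ is $-\rho_j(\varphi)$. Its second derivative at any point is a variance of $\varphi$, hence at most $\|\varphi\|_\infty^2$.

The update is $u^{j+1}-u^j=\kappa(G-1)*m_j$. This is a noisy gradient step for $J$ in the norm $\|\cdot\|_G$. In general the minimiser lies at infinite distance in that norm, so we compare with truncations of $F$.

**Lemma 10.** Almost surely, for all large $n$ and all $r\ge0$,
$$J(u_n)\le J(F_{>r})+\tilde C\,\frac{e^{r^2/2}}{\log n}.$$

*Proof.* Let $\varphi_j=G*\rho_j-1$. These functions are uniformly bounded, and $\rho_j(\varphi_j)=\sum_{k\ne0}\hat G_k|\hat\rho_j(k)|^2\ge0$. Taylor's formula gives
$$J(u^{j+1})\le J(u^j)-\kappa m_j(\varphi_j)+Cj^{-2}\le J(u^j)-\kappa e_j(\varphi_j)+Cj^{-2}.$$
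By (13), $\sum_jj^{1/4}e_j(\varphi_j)$ converges. Summation by parts yields
$$J(u^l)\le J(u^j)+\tilde Cj^{-1/4}\qquad(l\ge j). \tag{15}$$

Next put $y^j=u^j-F_{>r}=\kappa v^j+F_{\le r}$. It has finite norm, and $\|y^1\|_G^2\le e^{r^2/2}\|F\|_{L^2}^2$. Expanding the square gives
$$\|y^{j+1}\|_G^2\le\|y^j\|_G^2+2\kappa m_j(y^j)+Cj^{-2}. \tag{16}$$
By convexity, $\rho_j(y^j)\le J(F_{>r})-J(u^j)$. Therefore
$$m_j(y^j)\le\frac Aj\big(J(F_{>r})-J(u^j)\big)+\kappa e_j(v^j)+e_j(F_{\le r}).$$

The series $\sum_je_j(v^j)$ converges by (13). The partial sums of $\sum_je_j(F_{\le r})$ are bounded, uniformly in $r$, by
$$\sum_k|\hat F_k|R_1(k)+C\,\#\{j:B_j'\text{ fails}\}.$$
This is almost surely finite by (14). Summing (16) now gives
$$\sum_{j<l}\frac1j\big(J(u^j)-J(F_{>r})\big)\le\tilde Ce^{r^2/2}.$$
Since $\sum j^{-5/4}<\infty$, combining this with (15) gives
$$J(u^l)\le J(F_{>r})+\tilde Ce^{r^2/2}/\log l\qquad(l\ge2).$$
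For $n\in I_l$ we have $\|u_n-u^l\|_\infty\le C/l$ and $\log n\le C\log l$. ∎

### Convergence in $C^m$

Write $N=N_n$, so that $e^{N^2/2}=\log n$. Take $r=N/2$ in Lemma 10. Since $F$ is smooth and $J(F_{>r})\le\|F_{>r}\|_\infty$, almost surely $J(u_n)=O(N^{-s})$ for every $s$.

We have
$$\int(e^{-u_n}-1+u_n)=e^{J(u_n)}-1,\qquad e^{-t}-1+t\ge\tfrac13\min(t^2,|t|).$$
It follows that $\sup_k|\hat u_n(k)|\le\|u_n\|_{L^1}=O(N^{-s})$ for every $s$. We use this for the $O(N^d)$ frequencies with $|k|_\Sigma\le2N$.

For the other frequencies we use the deterministic bound
$$|\hat u_n(k)-\hat F_k|\le\kappa\tau_n\hat G_k\le Ce^{(N^2-|k|_\Sigma^2)/2}. \tag{17}$$
When $|k|_\Sigma>2N$, the right side is at most $Ce^{-3|k|_\Sigma^2/8}$. Thus $\sum_k|k|^m|\hat u_n(k)|\to0$ for every $m$. In other words,
$$v_n\to v_*\quad\text{in every }C^m,\text{ almost surely.} \tag{18}$$

### Proof of Theorem 2(i)

For zero-mean $f$ with $\|f\|_\infty\to0$, we have $J(f)=(\frac12+o(1))\|f\|_{L^2}^2$. By (18), Lemma 10 with $r=(1-\varepsilon)N$ therefore gives
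$$\|u_n\|_{L^2}^2\le(1+o(1))\|F_{>(1-\varepsilon)N}\|_{L^2}^2+\tilde C(\log n)^{-2\varepsilon+\varepsilon^2}.$$
This implies the upper bound.

For the lower bound take $r=(1+\varepsilon)N$. By (17),
$$\|F_{>r}\|_{L^2}-\|u_n\|_{L^2}\le C\log n\,\Big(\sum_{|k|_\Sigma>r}e^{-|k|_\Sigma^2}\Big)^{1/2}\le Cr^{d/2}(\log n)^{-2\varepsilon-\varepsilon^2}.$$
The right side is eventually smaller than $(\log n)^{-\varepsilon}$. ∎

## 6. Proof of Theorem 2(ii)

If the error were summable in the clock $\tau_n$, the later hills could not erase the first one. We make this precise by comparing two independent runs.

If $\|v_i\|_\infty\le R$, then $e^{a\tau_{i+1}}-e^{a\tau_i}\ge awe^{-aR}$. Hence
$$\max_{i\le n}\|v_i\|_\infty\le R\quad\Longrightarrow\quad h_{n+1}\le\frac{C_R}{n+1}. \tag{19}$$

Let $\mathcal A$ be the event that $\sum_nn^{-1}\|u_n\|_{L^1}<\infty$. On $\mathcal A$, (18) and (19) give $\sum_nh_n\|u_n\|_{L^1}<\infty$. By (10), this implies $\sum_jj^{-1}\|u^j\|_{L^1}<\infty$. The $u^j$ are almost surely uniformly bounded, so $\|\rho_j-1\|_{L^1}\le\tilde C\|u^j\|_{L^1}$. Thus, on $\mathcal A$, the series
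$$\ell_i=\sum_{j\ge i}\frac Aj(\rho_j-1)$$
converges in $L^1$.

Fix $i\ge2$. Let $\mathcal A_i=\mathcal A\cap\bigcap_{j\ge i}B_j'$, and let $\beta_i=\sum_{j<i}m_j$, viewed on $\mathbb T^d$. For $k\ne0$, (18) gives
$$\hat F_k+\kappa\hat G_k\sum_{j\ge1}\hat m_j(k)=0.$$
Therefore, on $\mathcal A_i$,
$$\Big|\hat\beta_i(k)+\frac{\hat F_k}{\kappa\hat G_k}\Big|\le R_i(k)+|\hat\ell_i(k)|.$$

Take an independent run, whose quantities we mark with a bar. The term $\hat F_k/(\kappa\hat G_k)$ is the same for both runs. By the Riemann–Lebesgue lemma, on $\mathcal A_i\cap\bar{\mathcal A}_i$,
$$|\widehat{(\beta_i-\bar\beta_i)}(k)|\le R_i(k)+\bar R_i(k)+o(1)\qquad(|k|\to\infty).$$

The measure $\beta_i$ has an atom of mass at least $h_1=w$ at $Z_1$. Almost surely $\bar\beta_i$ has no atom there, because $Z_1$ has a density and is independent of the second run.

Wiener's lemma states that, for a finite signed measure $\beta$, the average of $|\hat\beta(k)|^2$ over $k\in[-L,L]^d$ tends to $\sum_z|\beta(\{z\})|^2$. So on $\mathcal A_i\cap\bar{\mathcal A}_i$, the corresponding averages of $(R_i(k)+\bar R_i(k))^2$ have lower limit at least $w^2$. Fatou's lemma and (14) give
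$$w^2\,\mathbb P(\mathcal A_i)^2\le C/i.$$
Since $\mathbb P(\mathcal A_i)\to\mathbb P(\mathcal A)$, we conclude that $\mathbb P(\mathcal A)=0$. ∎

## 7. Proofs of Theorems 1 and 3

The centred bias is now known to be almost surely bounded, so we can use the Poisson equation as in [7, 8]. Note that $P_{V_n}=P_{v_n}$.

**Localisation.** Fix $R\ge\|v_*\|_{C^2}$, and let $T_R$ be the first $n$ with $\|v_n\|_{C^2}>R$. Modify the process by using the bias $v_*$ from time $T_R$ on. By (18), $\mathbb P(T_R<\infty)\to0$ as $R\to\infty$. It is therefore enough to prove the limit theorems for the modified process, with limits independent of $R$.

We keep the notation $(X_n,v_n)$ and let constants depend on $R$. By (18) and (19), for $n\ge2$,
$$\|v_n\|_{C^2}\le R,\qquad\sum_{i<n}\|v_{i+1}-v_i\|_{C^1}\le C\log n,\qquad v_n\to v_*\ \text{ a.s.} \tag{20}$$
Let $\omega=1+|p|$. By (2), each moment of $\omega(X_n)$ is bounded uniformly in $n$. By (3), $\max_{i\le n}\omega(X_i)\le\tilde C\log n$.

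**The Poisson equation.** For $s\in\{1,2\}$ put $\|f\|_{(s)}=\sup|f|/\omega^s$. The following hold uniformly in $\|v\|_{C^2}\le R$:

- By (2), $P_v\omega^s\le\theta'\omega^s+C$ for some $\theta'<1$.
- By Lemma 4(b), $d_{TV}(P_v(x,\cdot),P_v(y,\cdot))$ is bounded away from $1$ for $x,y$ in any given sublevel set of $\omega$.

Under these two conditions, Harris' theorem [16] gives
$$\|P_v^if-\pi_v(f)\|_{(s)}\le C\lambda^i\|f\|_{(s)},$$
where $C$ and $\lambda<1$ depend only on the constants in the conditions. Hence the operators $\mathcal R_v=(I-P_v+\pi_v)^{-1}$ are uniformly bounded for $\|\cdot\|_{(s)}$.

By Lemma 4(c) and (2), $v\mapsto P_v$ is Lipschitz from $C^1$ to the operator norm. So is $v\mapsto\pi_v$, by its explicit formula. The resolvent identity gives the same for $v\mapsto\mathcal R_v$.

Let $v\mapsto g_v$ be bounded and Lipschitz from $C^1$ to $\|\cdot\|_{(s)}$ on $\{\|v\|_{C^2}\le R\}$. Then $\psi_v=\mathcal R_vg_v$ solves $\psi_v-P_v\psi_v=g_v-\pi_v(g_v)$. Summation by parts and (20) give, almost surely,
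$$\sum_{i<n}\big(g_{v_i}(X_{i+1})-\pi_{v_i}(g_{v_i})\big)=\mathcal M_n+O(\log^3n), \tag{21}$$
where
$$\mathcal M_n=\sum_{i<n}\big(\psi_{v_i}(X_{i+1})-P_{v_i}\psi_{v_i}(X_i)\big).$$
This is a martingale whose increments have bounded fourth moments. So $\mathcal M_n/n\to0$, and
$$\frac1n\sum_{i<n}g_{v_i}(X_{i+1})\to\pi_{v_*}(g_{v_*})\qquad\text{almost surely.} \tag{22}$$
By (20), the same holds with $X_i$ in place of $X_{i+1}$.

**Proof of Theorem 1.** The ergodic statement is (22) with $g_v=f$. For the original process, (18) and $h_n\to0$ give
$$e^{a\tau_{n+1}}-e^{a\tau_n}=(1+o(1))\,aw\,e^{aF(Z_{n+1})/\kappa}.$$
The image of $\pi_{v_*}$ on $\mathbb T^d$ is proportional to $e^{-aF/\kappa}$. Hence $e^{a\tau_n}/n\to aw/\int e^{-aF/\kappa}$. Together with (18), this proves the theorem. ∎

**Proof of Theorem 3.** The weights in $\mu_n$ equal $e^{v_i(Z_{i+1})-c(v_i)}$. By (22), their average tends to $z_*=\pi_{v_*}(e^{v_*-c(v_*)})>0$. Take
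$$g_v=(\varphi-\mu(\varphi))\,e^{v-c(v)}.$$
Then $\pi_v(g_v)=0$ for *every* $v$. This is the cancellation used in [7, 8], and it is why the slow convergence of $v_n$ has no effect here. Consistency follows from (22).

Apply (21) with $s=1$. The conditional variance of the increment $\mathcal M_{i+1}-\mathcal M_i$ is $\Gamma_{v_i}(X_i)$, where
$$\Gamma_v=P_v\psi_v^2-(P_v\psi_v)^2.$$
The family $\Gamma_v$ is bounded and Lipschitz for $\|\cdot\|_{(2)}$. So (22) gives $\langle\mathcal M\rangle_n/n\to\pi_{v_*}(\Gamma_{v_*})$. The fourth moment bound gives the Lindeberg condition. The martingale central limit theorem yields
$$\sqrt n\,\big(\mu_n(\varphi)-\mu(\varphi)\big)\Longrightarrow\mathcal N\big(0,\ \pi_{v_*}(\Gamma_{v_*})/z_*^2\big).$$
The variance does not depend on $R$. The same argument applied to the constant sequence $v_n=v_*$ gives the same variance. ∎
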